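\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sph}{\mathbb S}
\newcommand{\cN}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}

\title[A short proof of scarring for point scatterers]{A short proof of scarring for arithmetic toral point scatterers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kurlberg and Rosenzweig showed that the new eigenfunctions of a point scatterer on $\R^d/2\pi\Z^d$ can scar, in momentum for $d=2,3$ and in position for $d=2$. We give short proofs of their three theorems. We compare the spectral equation at two points placed symmetrically about a large old eigenvalue $m$ of multiplicity $r_d(m)$. This shows that one of the two adjacent new eigenfunctions has mass at least $1/(5r_d(m))$ on the frequencies of length $\sqrt m$. For $d=2$, taking $m$ prime gives $\gg x/\log x$ momentum scarred eigenvalues below $x$, with no sieve. Position scarring follows from a telescoping identity.
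\end{abstract}

\maketitle

\section{Introduction}

How a high energy eigenfunction $\psi_\lambda$ on a compact manifold $M$ is spread over phase space is recorded by the functional $f\mapsto\langle\Op(f)\psi_\lambda,\psi_\lambda\rangle$ on $C^\infty(S^*M)$. Weak limits of these functionals as $\lambda\to\infty$ are called \emph{quantum limits}. In a quantum ergodic system a density one sequence of eigenfunctions has the uniform measure as its limit. The remaining eigenfunctions may still \emph{scar}, that is, have other limits.

The new eigenfunctions of a point scatterer on the square or cubic torus are quantum ergodic \cite{RU12,KU14,Ye15}. Kurlberg and Rosenzweig \cite{KR} proved that they nevertheless scar, and that in dimension two they do so often. We give a simpler proof of these results.

\subsection{Toral point scatterers}

Let $d\in\{2,3\}$, let $\T^d=\R^d/2\pi\Z^d$, and fix $x_0\in\T^d$. Put
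\[
r_d(n)=|\{v\in\Z^d:|v|^2=n\}|,\qquad \cN_d=\{n:r_d(n)>0\}.
\]
A point scatterer at $x_0$ is a nontrivial self-adjoint extension of $-\Delta$ restricted to $C_0^\infty(\T^d\setminus\{x_0\})$. The elements of $\cN_d$ are the \emph{old} eigenvalues. The set $\Lambda$ of \emph{new} eigenvalues consists of the solutions $\lambda\notin\cN_d$ of
\begin{equation}\label{eq:spec}
S(\lambda):=\sum_{n\in I(\lambda)}r_d(n)\left(\frac1{n-\lambda}-\frac n{n^2+1}\right)=C,
\end{equation}
where $C$ is a fixed real number. For a fixed extension (\emph{weak coupling}) we have $I(\lambda)=\cN_d$. When $d=2$ we also treat \emph{strong coupling}, where
\[
I(\lambda)=\{n\in\cN_2:|n-n_+(\lambda)|<n_+(\lambda)^\eta\}
\]
and $n_+(\lambda)=\min\{n\in\cN_2:n>\lambda\}$. In \cite{KR} the exponent $\eta$ is fixed in $(131/146,1)$; we allow any fixed $\eta\in(1/2,1)$. In both couplings the eigenfunction $g_\lambda$ is the $L^2$-normalized Green's function \eqref{eq:green}.

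For positive $n\in\cN_d$, let $\sigma_n$ be the uniform probability measure on
\[
\Omega(n)=\{v/|v|:v\in\Z^d,\ |v|^2=n\}\subset\Sph^{d-1},
\]
and let $\nu$ be the uniform probability measure on $\Sph^{d-1}$. The following statements are Theorems 1--3 of \cite{KR}, the last two with explicit constants.

\begin{thm}\label{thm:3d}
Let $d=3$ and let $l\in\cN_3$ be positive. There are an infinite set $\Lambda_l\subset\Lambda$ and a number $a\in[\frac12,1]$ such that, for all $f\in C^\infty(\Sph^2)$,
\[
\lim_{\lambda\in\Lambda_l}\langle\Op(f)g_\lambda,g_\lambda\rangle=a\,\sigma_l(f)+(1-a)\,\nu(f).
\]
\end{thm}

In the plane, a single sequence scars in both representations.

\begin{thm}\label{thm:2d}
Let $d=2$, with either coupling. There is an infinite set $\Lambda'\subset\Lambda$ along which $g_\lambda$ has a quantum limit with the following properties.
\begin{enumerate}
\item Its pushforward to momentum space gives mass at least $1/2$ to a set of at most $32$ points.
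\item Its pushforward to position space has a Fourier coefficient of modulus at least $1/32$ at the frequency $(0,2)$.
\end{enumerate}
\end{thm}

Momentum scars alone are much easier to find.

\begin{thm}\label{thm:many}
Let $d=2$, with either coupling. There is a set $\Lambda''\subset\Lambda$ with
\[
|\{\lambda\in\Lambda'':\lambda\le x\}|\gg x/\log x
\]
such that every quantum limit along $\Lambda''$, pushed forward to momentum space, gives mass at least $1/40$ to a set of at most $8$ points.
\end{thm}

The count in \cite{KR} is $x/(\log x)^A$ for an unspecified $A>1$. There, as here, the proof bounds from below the mass that each eigenfunction puts on boundedly many directions. It therefore applies to the limit along any convergent subsequence of $\Lambda''$, and does not show that these limits coincide.

\subsection{Discussion}

The model goes back to \v Seba \cite{Se90}, and strong coupling to Shigehara \cite{Sh94}. On irrational tori the multiplicities are bounded, and momentum scars were obtained by Keating, Marklof and Winn \cite{KMW10} under a clustering hypothesis, and by Kurlberg and Uebersch\"ar \cite{KU17} for diophantine aspect ratios.

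On the square torus, Kurlberg, Lester and Rosenzweig \cite{KLR} went beyond \cite{KR}. They placed all of the momentum mass on a prescribed $\sigma_n$, along $\gg x/(\log x)^{3/2+o(1)}$ eigenvalues below $x$. Their proof uses the half-dimensional sieve and estimates for multiplicative functions in short intervals, and we do not recover this stronger localization. More recently, Verdasco \cite{Ve26} studied the flow invariance of quantum limits of point scatterers on general manifolds, and Lutsko \cite{Lu26} determined the spacing law for $d=3$ by analyzing the two new eigenvalues adjacent to an old one.

The closest work is \cite{KR} itself, and we keep its strategy. The following ideas come from there: to start from an old eigenvalue $m$ of small multiplicity; to leave open on which side of $m$ the useful new eigenvalue lies; to exploit a neighbour of large multiplicity; and the choices $m=4^ql$, $m=n^2+1$ and $(0,2)$. We change two steps.

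First, \cite[\S3.1]{KR} locates a new eigenvalue by bounding the derivative of the spectral function near $m$. In the applications this needs a nearby integer of much larger multiplicity. For Theorem~\ref{thm:many}, such pairs are produced by an almost prime construction for a system of quadratic polynomials, followed by Maynard's theorem on clusters of primes \cite{Ma16}. Our Lemma~\ref{lem:key} holds for every large $m$, whatever its neighbours are, so none of this is needed.

Second, the position coefficient is estimated in \cite[\S5.2]{KR} by classifying the negative terms in an annulus, pairing them with positive terms, and summing dyadically. Lemma~\ref{lem:shift} obtains all of the cancellation at once, from a partial fraction identity.

Apart from elementary facts we quote two theorems, both also used in \cite{KR}. Theorem~\ref{thm:3d} uses the equidistribution of lattice points on spheres, now only in qualitative form. Theorem~\ref{thm:2d} uses almost prime values of a quadratic polynomial. Theorem~\ref{thm:many} uses neither; it needs only a Chebyshev-type lower bound for the primes $p\equiv1\pmod4$.

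\subsection{Scars in other models}

Exceptional sequences are also known for quantized cat maps \cite{FNdB03} and for almost all stadium billiards \cite{Ha10}. They do not occur for Hecke eigenfunctions on compact arithmetic surfaces \cite{Li06}. The point scatterer is more tractable than these examples because its eigenfunctions are explicit once the eigenvalue is known.

\subsection{Outline of the proofs}

Let $\delta$ be the distance from $m\in\cN_d$ to $\Lambda$. Monotonicity of $S$ between its poles gives
\[
S(m+\delta)\le C\le S(m-\delta).
\]
In the difference $S(m+\delta)-S(m-\delta)$ the regularizing terms cancel, and $n=m$ gives the only negative term. That term must therefore outweigh all the others together. This bounds the mass of the eigenfunction away from the shell $|v|^2=m$. For the three theorems we take $m=4^ql$, then $m=(5^qt)^2+1$, and finally $m$ prime.

Section~\ref{sec:back} collects background and Section~\ref{sec:aux} proves the mass bound. Sections \ref{sec:3d}, \ref{sec:2d} and \ref{sec:many} prove Theorems \ref{thm:3d}, \ref{thm:2d} and \ref{thm:many}.

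\section{Background}\label{sec:back}

We drop the subscript $d$ when the dimension is clear.

\subsection{Point scatterers on the flat torus}

See \cite{RU12,KU14,Ye15} for the construction of the operator and of $\Op$.

\subsubsection{Eigenfunctions and observables}

Give $\T^d$ volume one. For $\lambda\notin\cN$ put
\[
c(v)=\frac1{|v|^2-\lambda},\qquad Z_\lambda=\sum_{v\in\Z^d}c(v)^2=\sum_{n\in\cN}\frac{r(n)}{(n-\lambda)^2}.
\]
Up to sign,
\begin{equation}\label{eq:green}
g_\lambda(x)=Z_\lambda^{-1/2}\sum_{v\in\Z^d}c(v)e^{iv\cdot(x-x_0)}.
\end{equation}
A momentum observable $f\in C^\infty(\Sph^{d-1})$ acts as the Fourier multiplier $f(v/|v|)$. Thus $\langle\Op(f)g_\lambda,g_\lambda\rangle=\mu_\lambda(f)$, where $\mu_\lambda$ is the probability measure
\begin{equation}\label{eq:mom}
\mu_\lambda=\sum_{n\in\cN}P_\lambda(n)\,\sigma_n,\qquad P_\lambda(n)=\frac{r(n)}{Z_\lambda\,(n-\lambda)^2}.
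\end{equation}
We set $\sigma_0=\nu$; this convention does not affect limits, since $P_\lambda(0)\to0$. A position observable acts by multiplication, and for $w\in\Z^d$,
\begin{equation}\label{eq:pos}
\int_{\T^d}e^{iw\cdot(x-x_0)}|g_\lambda(x)|^2\,dx=\frac1{Z_\lambda}\sum_{v\in\Z^d}c(v)c(v+w).
\end{equation}
By compactness, every infinite subset of $\Lambda$ has a subsequence with a quantum limit. Its two pushforwards are the weak limits of $\mu_\lambda$ and of $|g_\lambda|^2dx$.

\subsubsection{Interlacing}\label{sec:inter}

On a gap between consecutive large elements of $\cN$, the set $I(\lambda)$ is constant and contains both endpoints of the gap. (For strong coupling, use \eqref{eq:gap} below.) Hence $S$ increases strictly from $-\infty$ to $+\infty$ across the gap, and the gap contains exactly one new eigenvalue.

\subsection{Number theoretic background}

\subsubsection{Two squares}

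If $n\in\cN_2$ is positive, then $r_2(n)=4\prod(b+1)$, the product being over the prime powers $p^b\,\|\,n$ with $p\equiv1\pmod4$. In particular $r_2(n)\ll_\epsilon n^\epsilon$. If $m_-<m<m_+$ are consecutive elements of $\cN_2$, then
\begin{equation}\label{eq:gap}
m_+-m_-\ll m^{1/4}.
\end{equation}
This is the familiar greedy bound: for $x\ge1$, the integers $k=\lfloor\sqrt x\rfloor$ and $j=\lfloor\sqrt{x-k^2}\rfloor+1$ satisfy $x<k^2+j^2\le x+O(x^{1/4})$.

\subsubsection{Three squares}

\begin{thm}[Duke, Golubeva--Fomenko; see \cite{Du88,GF87,DSP90}]\label{thm:duke}
Let $d=3$. As $n\to\infty$ through integers $n\not\equiv0,4,7\pmod8$, we have $r_3(n)\to\infty$ and $\sigma_n\to\nu$ weakly.
\end{thm}

Three squares with sum divisible by $4$ are all even, so $r_3(4n)=r_3(n)$ and $\sigma_{4n}=\sigma_n$. Also $r_3(n)=0$ when $n\equiv7\pmod8$. Removing powers of $4$ from $n$, we deduce that
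\begin{equation}\label{eq:equi}
\sigma_n\to\nu\quad\text{as }r_3(n)\to\infty.
\end{equation}

\subsection{A sieve result}

\begin{thm}[Richert \cite{Ri69}; see also {\cite[Theorem 25.4]{FI10}}]\label{thm:sieve}
Let $Q\in\Z[t]$ be an irreducible quadratic with positive leading coefficient and no fixed prime divisor. For large $X$ there are $\gg_Q X/\log X$ positive integers $t\le X$ such that $Q(t)$ has at most three prime factors, counted with multiplicity.
\end{thm}

\section{Auxiliary results}\label{sec:aux}

This section covers both dimensions and both couplings. Let $m\in\cN$ be large, with neighbours $m_-<m<m_+$ in $\cN$. Each of the gaps $(m_-,m)$ and $(m,m_+)$ contains one new eigenvalue. Let $\lambda(m)$ be the one closer to $m$, taking either in case of a tie, and put
\[
\delta=|\lambda(m)-m|,\qquad a_m=P_{\lambda(m)}(m).
\]
Then $0<\delta<|n-m|$ for every other $n\in\cN$, so the numbers
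\[
y_n=\frac{\delta^2}{(n-m)^2-\delta^2}\qquad(n\in\cN\setminus\{m\})
\]
are positive. Below, $o(1)$ refers to $m\to\infty$, and sums over $n$ run over $\cN$.

\subsection{The nearest zero}

\begin{lem}\label{lem:key}
We have
\[
\sum_{n\ne m}r(n)\,y_n\le r(m)+o(1).
\]
\end{lem}

\begin{proof}
Neither $(m-\delta,m)$ nor $(m,m+\delta)$ contains a new eigenvalue, so by \S\ref{sec:inter} we have $S(m+\delta)\le C\le S(m-\delta)$. In weak coupling this gives
\begin{equation}\label{eq:diff}
0\ge\frac\delta2\bigl(S(m+\delta)-S(m-\delta)\bigr)
=\sum_{n}\frac{r(n)\,\delta^2}{(n-m)^2-\delta^2}
=\sum_{n\ne m}r(n)\,y_n-r(m),
\end{equation}
which is the claim with no error term.

In strong coupling it suffices to show that the first equality in \eqref{eq:diff} holds up to $o(1)$. The windows $I(m-\delta)$ and $I(m+\delta)$ are centred at $m$ and $m_+$, and $\delta\ll m^{1/4}$ by \eqref{eq:gap}. An $n$ lying in both windows causes no error. Those lying in neither have $|n-m|\ge m^\eta$, and cause a total error
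\[
\ll\delta^2\sum_{|n-m|\ge m^\eta}\frac{r(n)}{(n-m)^2}\ll m^{1/2-\eta+\epsilon}.
\]
By \eqref{eq:gap}, the corresponding endpoints of the two windows differ by $O(m^{1/4})$. So only $O(m^{1/4})$ integers $n$ lie in exactly one window. Each has $n\asymp m$ and $|n-m|\asymp m^\eta$, and causes an error $O(\delta m^{\epsilon-\eta})$. Their total is again $O(m^{1/2-\eta+\epsilon})$. This is $o(1)$ for small $\epsilon$, because $\eta>1/2$.
\end{proof}

\subsection{The mass on one shell}

\begin{prop}\label{prop:mass}
The following hold for all sufficiently large $m\in\cN$.
\begin{enumerate}
\item We have $a_m\ge1/(5r(m))$.
\item If $m'\in\cN$ and $|m'-m|=1$, then
\[
\delta^2\le\frac{2r(m)}{r(m')}\qquad\text{and}\qquad a_m\ge\frac{1-\delta}2-o(1).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Write $\lambda=\lambda(m)$ and $h=|n-m|$. Since $|n-\lambda|\ge h-\delta$ for $n\neq m$,
\begin{equation}\label{eq:ratio}
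\frac1{a_m}-1=\frac1{r(m)}\sum_{n\ne m}\frac{r(n)\,\delta^2}{(n-\lambda)^2}
\le\frac1{r(m)}\sum_{n\ne m}r(n)\,y_n\,\frac{h+\delta}{h-\delta}.
\end{equation}

(1) Lemma~\ref{lem:key} bounds every single $y_n$ by $r(m)+o(1)$, so
\[
\frac{h+\delta}{h-\delta}\le\frac{2h^2+2\delta^2}{h^2-\delta^2}=2+4y_n\le2+4r(m)+o(1).
\]
Inserting this in \eqref{eq:ratio} and using the lemma again gives $1/a_m\le3+4r(m)+o(1)$. As $r(m)\ge4$, this is at most $5r(m)$ for large $m$.

(2) Here $\delta<1$ and $\delta^2\le y_{m'}$, so the term $n=m'$ in Lemma~\ref{lem:key} gives the first bound. Since $h\ge1$, we have $(h+\delta)/(h-\delta)\le(1+\delta)/(1-\delta)$. Now \eqref{eq:ratio} and the lemma give $1/a_m\le(2+o(1))/(1-\delta)$.
\end{proof}

\section{Proof of Theorem \ref{thm:3d}}\label{sec:3d}

Take $m=4^ql$ with $q\to\infty$, and $\lambda=\lambda(m)$. Then $r(m)=r(l)$ and $\sigma_m=\sigma_l$. Since $m+1\equiv1\pmod4$, Theorem~\ref{thm:duke} gives $r(m+1)\to\infty$. By Proposition~\ref{prop:mass}(2), $\delta\to0$, and $a_m$ tends to some $a\in[\frac12,1]$ along a subsequence. Let $\Lambda_l$ consist of the $\lambda(m)$ in this subsequence.

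For $f\in C^\infty(\Sph^2)$, equation \eqref{eq:mom} gives
\begin{equation}\label{eq:rest}
\mu_\lambda(f)-a_m\sigma_l(f)-(1-a_m)\nu(f)=\sum_{n\ne m}P_\lambda(n)\bigl(\sigma_n(f)-\nu(f)\bigr).
\end{equation}
Fix $\epsilon>0$. By \eqref{eq:equi} there is a $K$ such that $|\sigma_n(f)-\nu(f)|\le\epsilon$ whenever $r(n)>K$. These $n$ contribute at most $\epsilon$ to \eqref{eq:rest} in absolute value. For the others, use $Z_\lambda\ge\delta^{-2}$ and $|n-\lambda|\ge|n-m|/2$, valid once $\delta\le1/2$:
\[
\sum_{\substack{n\ne m\\ r(n)\le K}}P_\lambda(n)\le4K\delta^2\sum_{n\ne m}\frac1{(n-m)^2}\ll K\delta^2\to0.
\]
As $\epsilon$ was arbitrary, \eqref{eq:rest} tends to zero. \qed

\section{Proof of Theorem \ref{thm:2d}}\label{sec:2d}

For each $q\ge1$, the polynomial $(5^qt)^2+1$ is irreducible and takes the value $1$ at $t=0$. By Theorem~\ref{thm:sieve} we may choose $t\ge1$ so that $m=(5^qt)^2+1$ has at most three prime factors. Then
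\[
r(m)\le32,\qquad r(m-1)\ge4(2q+1).
\]
Proposition~\ref{prop:mass}(2) shows that, as $q\to\infty$,
\begin{equation}\label{eq:seq}
\delta\to0,\qquad\liminf a_m\ge\tfrac12.
\end{equation}
Let $\Lambda'$ be a subsequence of these $\lambda(m)$ along which a quantum limit exists.

\subsection{Scarring in momentum space}\label{sec:atoms}

Let $\mu$ be the limit of $\mu_\lambda$ along $\Lambda'$. On a further subsequence, $r(m)$ is constant and each of the $r(m)$ points of $\Omega(m)$ converges. Then $\sigma_m$ tends to a probability measure $\sigma$ supported on at most $32$ points. By \eqref{eq:mom} we have $\mu_{\lambda(m)}\ge a_m\sigma_m$, so $\mu\ge\frac12\sigma$ by \eqref{eq:seq}. This proves part (1).

\subsection{Scarring in position space}

Put $w=(0,2)$, and write $c(k,j)$ for $c(v)$ when $v=(k,j)$. The next lemma reduces the sum in \eqref{eq:pos} to a sum of squares.

\begin{lem}\label{lem:shift}
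If $\lambda\in\R$ is at distance $\delta>0$ from $\Z$, then
\[
\Bigl|\sum_{v\in\Z^2}c(v)c(v+w)-\sum_{k\in\Z}c(k,1)^2\Bigr|\le\frac{16}\delta.
\]
\end{lem}

\begin{proof}
We first bound the row sums $s_j=\sum_kc(k,j)$. With $\rho=\sqrt{\max(\lambda-j^2,0)}$ we have $|k^2+j^2-\lambda|\ge(|k|-\rho)^2$. At most four $k$ satisfy $\bigl||k|-\rho\bigr|<1$, and for these we use $|c(k,j)|\le1/\delta$. Since $\delta\le1/2$, we get
\[
|s_j|\le\sum_k|c(k,j)|\le\frac4\delta+4\zeta(2)\le\frac8\delta.
\]

The sum over $v$ converges absolutely by Cauchy--Schwarz. Write $v=(k,j-1)$. The terms with $j=0$ give $\sum_kc(k,1)^2$. For $j\ne0$,
\[
c(k,j-1)\,c(k,j+1)=\frac{c(k,j-1)-c(k,j+1)}{4j},
\]
and $j$ and $-j$ contribute equally. Hence
\[
\sum_{v}c(v)c(v+w)=\sum_kc(k,1)^2+\frac12\sum_{j\ge1}\frac{s_{j-1}-s_{j+1}}j.
\]
The numerators telescope: their partial sums $s_0+s_1-s_J-s_{J+1}$ have modulus at most $32/\delta$. By Abel's inequality, the last series also has modulus at most $32/\delta$.
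\end{proof}

Now let $\lambda=\lambda(m)\in\Lambda'$ be large, so that $\delta<1/8$ is its distance from $\Z$. The two terms $k=\pm5^qt$ give $\sum_kc(k,1)^2\ge2/\delta^2$. Also $1/Z_\lambda=a_m\delta^2/r(m)$. By \eqref{eq:pos} and Lemma~\ref{lem:shift},
\begin{equation}\label{eq:coef}
\int_{\T^2}e^{iw\cdot(x-x_0)}|g_\lambda(x)|^2\,dx\ge\frac{a_m}{r(m)}\,(2-16\delta).
\end{equation}
By \eqref{eq:seq} and $r(m)\le32$, the limit along $\Lambda'$ is at least $1/32$. This proves part (2). \qed

\begin{rem}
We also recover the count $x^{1/2-o(1)}$ noted in \cite{KR} for simultaneous scars. Fix a large $q$ and use every $t$ supplied by Theorem~\ref{thm:sieve}. This gives $\gg_qx^{1/2}/\log x$ eigenvalues below $x$, all with $\delta^2\le16/(2q+1)$. In each of their quantum limits, the momentum atoms carry mass at least $\frac12-O(q^{-1/2})$, and the coefficient \eqref{eq:coef} is nonzero.
\end{rem}

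\section{Proof of Theorem \ref{thm:many}}\label{sec:many}

Let $\Lambda''$ be the set of all $\lambda(p)$ with $p\equiv1\pmod4$ a large prime. Since $r(p)=8$, Proposition~\ref{prop:mass}(1) gives
\[
\mu_{\lambda(p)}\ge\tfrac1{40}\,\sigma_p.
\]
As in \S\ref{sec:atoms}, every limit of these measures gives mass at least $1/40$ to a set of at most $8$ points.

A new eigenvalue is adjacent to only two old ones, so $p\mapsto\lambda(p)$ is at most two-to-one. Also $\lambda(p)\le2p$ by \eqref{eq:gap}. Therefore
\[
|\{\lambda\in\Lambda'':\lambda\le x\}|\ge\tfrac12\,|\{p\le x/2:p\equiv1\ (\mathrm{mod}\ 4)\}|-O(1)\gg\frac x{\log x}.
\]
This completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{Du88} W.~Duke, Hyperbolic distribution problems and half-integral weight Maass forms, \emph{Invent. Math.} 92 (1988), 73--90.

\bibitem{DSP90} W.~Duke and R.~Schulze-Pillot, Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids, \emph{Invent. Math.} 99 (1990), 49--57.

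\bibitem{FNdB03} F.~Faure, S.~Nonnenmacher and S.~De Bi\`evre, Scarred eigenstates for quantum cat maps of minimal periods, \emph{Comm. Math. Phys.} 239 (2003), 449--492.

\bibitem{FI10} J.~Friedlander and H.~Iwaniec, \emph{Opera de Cribro}, Amer. Math. Soc. Colloq. Publ. 57, 2010.

\bibitem{GF87} E.~P.~Golubeva and O.~M.~Fomenko, Asymptotic distribution of lattice points on the three-dimensional sphere, \emph{Zap. Nauchn. Sem. LOMI} 160 (1987), 54--71.

\bibitem{Ha10} A.~Hassell, Ergodic billiards that are not quantum unique ergodic, \emph{Ann. of Math.} 171 (2010), 605--618.

\bibitem{KMW10} J.~P.~Keating, J.~Marklof and B.~Winn, Localized eigenfunctions in \v Seba billiards, \emph{J. Math. Phys.} 51 (2010), 062101.

\bibitem{KLR} P.~Kurlberg, S.~Lester and L.~Rosenzweig, Superscars for arithmetic point scatterers II, \emph{Forum Math. Sigma} 11 (2023); arXiv:1910.04262.

\bibitem{KR} P.~Kurlberg and L.~Rosenzweig, Scarred eigenstates for arithmetic toral point scatterers, arXiv:1508.02978 (2015). Published as: Superscars for arithmetic toral point scatterers, \emph{Comm. Math. Phys.} 349 (2017), 329--360. Our references are to the 2015 preprint.

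\bibitem{KU14} P.~Kurlberg and H.~Uebersch\"ar, Quantum ergodicity for point scatterers on arithmetic tori, \emph{Geom. Funct. Anal.} 24 (2014), 1565--1590.

\bibitem{KU17} P.~Kurlberg and H.~Uebersch\"ar, Superscars in the \v Seba billiard, \emph{J. Eur. Math. Soc.} 19 (2017), 2947--2964.

\bibitem{Li06} E.~Lindenstrauss, Invariant measures and arithmetic quantum unique ergodicity, \emph{Ann. of Math.} 163 (2006), 165--219.

\bibitem{Lu26} C.~Lutsko, Spacing statistics for a point scatterer on the cubic three-torus, arXiv:2610.10031 (2026).

\bibitem{Ma16} J.~Maynard, Dense clusters of primes in subsets, \emph{Compos. Math.} 152 (2016), 1517--1554.

\bibitem{Ri69} H.-E.~Richert, Selberg's sieve with weights, \emph{Mathematika} 16 (1969), 1--22.

\bibitem{RU12} Z.~Rudnick and H.~Uebersch\"ar, Statistics of wave functions for a point scatterer on the torus, \emph{Comm. Math. Phys.} 316 (2012), 763--782.

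\bibitem{Se90} P.~\v Seba, Wave chaos in singular quantum billiard, \emph{Phys. Rev. Lett.} 64 (1990), 1855--1858.

\bibitem{Sh94} T.~Shigehara, Conditions for the appearance of wave chaos in quantum singular systems with a pointlike scatterer, \emph{Phys. Rev. E} 50 (1994), 4357--4370.

\bibitem{Ve26} S.~Verdasco, High-energy eigenfunctions of point-perturbations of the Laplacian, arXiv:2601.19705 (2026).

\bibitem{Ye15} N.~Yesha, Quantum ergodicity for a point scatterer on the three-dimensional torus, \emph{Ann. Henri Poincar\'e} 16 (2015), 1--14.

\end{thebibliography}

\end{document}
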